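# Computing Spectral Gaps and Excitation Spectra of Quantum Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral gap of a translation-invariant quantum spin chain is undecidable, and it was recently shown that no algorithm gives convergent lower bounds even for the bulk gap. We prove that this obstruction disappears when the infinite chain has a unique ground state. A single algorithm computes the gap of every such chain, and its whole excitation spectrum, with two-sided error control. It assumes neither frustration-freeness nor symmetry, and it is not told whether the chain is gapped. The method extends the residual-controlled rectangular truncations used to compute spectral measures of infinite matrices. We also give a complete system of finite certificates for having a unique gapped ground state. In contrast, spectral types remain hard. Chains with a unique gapped ground state can have singular continuous spectrum, and computing this set from an exact rational interaction takes exactly three limits.

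## 1 Introduction

A translation-invariant spin chain is specified by one finite matrix $h$. Its excitations are described by an unbounded operator $H\geq0$, whose spectrum consists of the energies that can be added to the ground state. The least excitation energy is the *bulk gap*.

Cubitt, Perez-Garcia and Wolf [CPW] showed that no algorithm decides whether a lattice system is gapped, and Bausch et al. [BCLP] extended this to chains. Xu et al. [X+] recently proved that the bulk gap can be approximated from above, but not in general from below. These reductions do not promise that the *infinite* system has a unique ground state. That is the usual setting for the theory of gapped phases, and the reductions leave open whether the gap is computable there.

We settle this problem in one dimension, for the gap and for the whole spectrum. The starting point is an idea of Colbrook [C]. One applies the full operator to finitely many trial vectors, which gives a *rectangular* truncation, and continues until a computable residual certifies the answer. For a spin chain there are two further difficulties. The Hilbert space depends on the unknown ground state. Moreover, a small residual certifies the presence of spectrum, whereas a gap asserts its absence.

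### 1.1 The Solvability Complexity Index

We use the hierarchy described in [C]. A problem lies in $\Delta_1^A$ if an algorithm returns its solution to any requested accuracy. For $k\geq1$, it lies in $\Delta_{k+1}^A$ if its solution is obtained by taking $k$ successive limits of the outputs of an algorithm. Our algorithms are Turing machines with access to rational approximations of the input.

### 1.2 Summary of the main results

Let $\Omega_{\rm uni}$ be the class of translation-invariant nearest-neighbour interactions, of any local dimension, that have exactly one ground state on $\mathbb Z$. Let $\gamma(h)$ be the bulk gap, and put $\Omega_{\rm gap}=\{h\in\Omega_{\rm uni}:\gamma(h)>0\}$. Precise definitions are in §1.5 and §1.6. Finite-range interactions are covered by grouping sites.

**Theorem 1.1 (Gaps and spectra with error control).** *Over $\Omega_{\rm uni}$, the problems $h\mapsto\gamma(h)$ and $h\mapsto\sigma(H)$ both lie in $\Delta_1^A$.*

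**Theorem 1.2 (Complete certificates).** *There is an algorithm which, given an arbitrary interaction $h$, halts if and only if $h\in\Omega_{\rm gap}$.*

The original problem of [CPW, BCLP] concerns finite open chains, with lowest eigenvalue $\lambda_0$. One of two alternatives is promised:

- **(G)** For all large lengths, $\lambda_0$ is simple and the gap above it is at least $1$.
- **(L)** For some $a>0$, the spectrum becomes dense in $[\lambda_0,\lambda_0+a]$ as the length grows.

**Corollary 1.3.** *Over $\Omega_{\rm uni}$, one can decide which of (G) and (L) holds.*

**Theorem 1.4 (Singular continuous spectra).** *Over the rational interactions in $\Omega_{\rm gap}$, given exactly, the problem $h\mapsto\sigma_{\rm sc}(H)$ lies in $\Delta_4^A\setminus\Delta_3^A$. The lower bound holds even when the ground state is a known product state.*

### 1.3 Open problems

- Our algorithms use exhaustive search, and we prove no bound on their running time.
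- We do not treat higher dimensions, or chains with several symmetry-related ground states.
- We do not know whether membership in $\Omega_{\rm gap}$ is decidable for rational input.

### 1.4 A motivating example

On $\mathbb C^3$, let $P=|0\rangle\langle0|$, and let $S$ project onto $|12\rangle-|21\rangle$. Consider
$$h(t)=P\otimes(1-P)+(1-P)\otimes P+S+t(1-P)\otimes1 .$$
For $t>0$ the unique ground state is $|\cdots000\cdots\rangle$, with gap $2+t$. For $t<0$ the translation-invariant ground states are those of a gapless Heisenberg ferromagnet. Thus the gap jumps at $t=0$, where uniqueness fails.

The quantity that detects the nearby transition is the least energy *per excited site*, which is $t$. Our certificates bound this quantity from below.

### 1.5 Functional analytic setup

Let $\mathcal A$ be the quasi-local algebra of a chain with site space $\mathbb C^d$, $d\geq2$. Write $B^x$ for the translate of an observable $B$ by $x$. Let $h_x$ be the copy of the Hermitian matrix $h$ on sites $x,x+1$. For an integer interval $I$, let $H_I$ be the sum of the $h_x$ supported in $I$.

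For local $A$, put $\mathcal LA=\sum_x[h_x,A]$. The closure $\delta$ of $i\mathcal L$ generates the dynamics $\tau_t$. A state $\omega$ is a *ground state* if $\omega(A^*\mathcal LA)\geq0$ for all local $A$. In its GNS space $\mathcal H$, with cyclic vector $\Phi$, the Hamiltonian is given by
$$HA\Phi=(\mathcal LA)\Phi .$$
These vectors form a core. We set $\gamma=\inf\sigma(H|_{\Phi^\perp})$.

We use the following facts. The first two are in [BR, §5.3.3 and §6.2.7].

**(F1)** Ground states are $\tau$-invariant and form a non-empty weak\*-compact face of the state space. Limits of finite-volume ground states are ground states.

**(F2)** The energy of a ground state cannot be lowered by changing it in a finite region. A translation-invariant state $\rho$ is a ground state exactly when it minimises $\rho(h_0)$ among translation-invariant states.

It follows that a unique ground state is pure and translation-invariant, and that $\ker H=\mathbb C\Phi$.

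**(F3) Split property** [Ma]. If $\gamma>0$, then $\mathcal H=\mathcal H_-\otimes\mathcal H_+$, where the observables on sites $\leq0$ and $>0$ generate $B(\mathcal H_-)\otimes1$ and $1\otimes B(\mathcal H_+)$ respectively.

**(F4) Lieb–Robinson bound** [NSY1, §3]. Let $F(n)$ be $e^{-n}(1+n)^{-2}$ or $(1+n)^{-5}$. Consider a possibly time-dependent Hamiltonian on a finite interval. Suppose it consists of arbitrary on-site terms and terms $J_X$ with $\sum_{X\ni i,j}\|J_X\|\leq MF(|i-j|)$. For $A,B$ with disjoint supports $X,Y$, its evolution satisfies
$$\|[\tau_t(A),B]\|\leq C\|A\|\|B\|e^{CM|t|}\sum_{i\in X,\,j\in Y}F(|i-j|),$$
with $C$ absolute. The same holds for the inverse evolution.

### 1.6 Algorithmic setup

An algorithm is given $d$ and may request the entries of $h$ to any accuracy. "Rational" matrices have entries in $\mathbb Q+i\mathbb Q$.

We adjoin $\infty$ to spectra and use the Hausdorff distance for the metric $|(1+\lambda)^{-1}-(1+\mu)^{-1}|$ on $[0,\infty]$. On non-empty closed subsets of $[0,\infty)$, this gives the Attouch–Wets topology used in [C]. In Theorem 1.4 the empty set is an isolated point, as in [C].

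### 1.7 Connections with previous work

The closest work is [X+], which gives convergent upper bounds for the bulk gap and rules out general lower bounds. Certified approximations of local ground-state expectations appear in [FFS]. Lemma 2.1(i) is an elementary version of that result.

Finite-size lower bounds are well developed for frustration-free chains [K, R+]. The recent proof of the Haldane gap [O] and its extensions [G, Lu] give finite certificates for some frustrated models. These are sufficient conditions. We know of no proof that any of them succeeds throughout $\Omega_{\rm gap}$, or determines $\sigma(H)$.

Proposition 3.4 follows the stability argument of Bravyi, Hastings and Michalakis [BHM] (see also [Y, NSY2]), using the spectral flow of [HW, BMNS]. We prove it because we need its particular constants. Theorem 1.2 implies that $\Omega_{\rm gap}$ is open, but we do not claim this qualitative statement as new. Gap stability for chains is the subject of [S], which we know only through a citation.

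For one-particle operators, two-sided bounds from rectangular truncations appear in [CCL, HMT]. Theorem 3.3 is a many-body counterpart. Theorem 1.4 combines the sparse-potential reduction of [C] with Feynman's clock [F], Benioff's machine-generated potentials [Be], and reversible counter machines [Mo].

### 1.8 Organisation of the paper

In §2 we compute residuals and resolvents. In §3 we compute spectra for an explicit class of reference chains. In §4 we show that every chain in $\Omega_{\rm gap}$ is certifiably close to a reference chain. The positive results are deduced in §5, and spectral types are treated in §6.

## 2 Preliminary Results

Throughout this section, $h\in\Omega_{\rm uni}$ has ground state $\omega$.

### 2.1 Local expectation values

**Lemma 2.1.** *Let $B$ be local and Hermitian.*

*(i) $\omega(B)$ can be computed from $h$ and $B$ with error control.*

*(ii) Normalise $\omega(h_0)=0$. For all $E,\epsilon>0$ there is an $\ell_0$ with the following property. If $\rho$ is a state on an interval $I$ with $\rho(H_I)\leq E$, then every subinterval of length at least $\ell_0$ supports a translate $B^x$ with $\rho(B^x)\leq\omega(B)+\epsilon$.*

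*Proof.* For Hermitian $X$ supported on $R$ consecutive sites, let $\mathcal E(X)$ be the minimum of $\rho(X)$ over translation-invariant states. Let $\lambda_n$ be the least eigenvalue of the sum of the translates of $X$ inside $(0,n]$. Then
$$n\mathcal E(X)-(R-1)\|X\|\leq\lambda_n\leq(n-R+1)\mathcal E(X).\tag{2.1}$$
For the left inequality, repeat a minimising vector periodically and average over translations. For the right one, restrict a minimising state. Hence $\mathcal E(X)$ is computable with error control, and so is
$$\beta_M=M\mathcal E(h_0)-\mathcal E(Mh_0-B)=\max_\rho\big[\rho(B)-M(\rho(h_0)-\mathcal E(h_0))\big].$$

Clearly $\beta_M\geq\omega(B)$. A maximiser $\rho_M$ satisfies $\rho_M(h_0)-\mathcal E(h_0)\leq2\|B\|/M$, so $\rho_M\to\omega$ by (F2) and compactness. Thus $\beta_M\to\omega(B)$. Applying this to $B$ and $-B$ proves (i).

For (ii), (2.1) gives $H_J\geq-\|h\|$ for every interval $J$. Hence $H_J\leq H_I+4\|h\|$ whenever $J\subset I$. Choose $M$ with $\beta_M\leq\omega(B)+\epsilon/2$. Applying (2.1) to $Mh_0-B$ gives
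$$\sum_{x:\ {\rm supp}B^x\subset J}B^x\leq MH_J+|J|\beta_M+C',$$
with $C'$ independent of $J$. Take expectations in $\rho$ and divide by the number of translates. ∎

### 2.2 Residuals and the resolvent

For local $A,B$ we have
$$\|(H-z)B\Phi-A\Phi\|^2=\omega(X^*X),\qquad X=\mathcal LB-zB-A.\tag{2.2}$$
The observable $X$ is local, so Lemma 2.1 computes this residual without imposing any boundary condition.

For $z\notin\mathbb R$, the core property lets us search for $B$ with arbitrarily small residual. Dividing the residual by $|{\rm Im}\,z|$ bounds $\|B\Phi-(H-z)^{-1}A\Phi\|$. This is the analogue of [C, Theorem 2.1]. In particular, Poisson-smoothed spectral measures of local excitations are computable with error control. For real $z$ we obtain the following.

**Lemma 2.2.** *For rational $\lambda$ and $\epsilon$, each of the statements ${\rm dist}(\lambda,\sigma(H))<\epsilon$ and $\gamma<\epsilon$ can be confirmed in finite time whenever it is true. If $\gamma=0$, then $\sigma(H)=[0,\infty)$.*

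*Proof.* By the core property, the two statements hold exactly when some rational local $B$ satisfies, respectively,
$$\|(H-\lambda)B\Phi\|<\epsilon\|B\Phi\|\quad\text{or}\quad\omega(B^*\mathcal LB)<\epsilon\big(\omega(B^*B)-|\omega(B)|^2\big).$$
These strict inequalities can be confirmed using Lemma 2.1.

The last claim follows from the classical additivity of the spectrum, whose proof we recall. Let $A\Phi$ and $B\Phi$ be local unit vectors with residuals at most $\epsilon$ at $\lambda$ and $\mu$. Pure states cluster, and $\mathcal L$ is a derivation. Hence, as $x\to\infty$, we have $\|AB^x\Phi\|\to1$ and
$$\limsup\|(H-\lambda-\mu)AB^x\Phi\|\leq2\epsilon.$$
So $\sigma(H)$ is closed under addition. If $\gamma=0$, it contains arbitrarily small positive numbers, because $\ker H=\mathbb C\Phi$. ∎

## 3 Reference Chains

The sites of the chains in this section will later be blocks of the original chain. Given a unit vector $v\in\mathbb C^D$, let $n_j=1-|v\rangle\langle v|$ act on site $j$, and put $N_\Lambda=\sum_{j\in\Lambda}n_j$.

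### 3.1 A finite-size criterion

**Definition 3.1.** A *reference chain* consists of $v$, Hermitian matrices $K$ on one site and $G$ on two sites, numbers $0<c\leq b$, and an integer $m\geq2b/c$. We require
$$Kv=0,\qquad G(v\otimes v)=0,\qquad\|G\|\leq b,$$
and, for every interval $\Lambda$ with $|\Lambda|\leq m$,
$$T_\Lambda:=\sum_{j\in\Lambda}K_j+\sum_{j,j+1\in\Lambda}G_j\geq2cN_\Lambda .$$

For rational data (with $|v\rangle\langle v|$ rational), these conditions can be checked exactly. Put $Q_j=1-(1-n_j)(1-n_{j+1})$. Then
$$G_j=Q_jG_jQ_j,\qquad|G_j|\leq bQ_j\leq b(n_j+n_{j+1}).\tag{3.1}$$

**Lemma 3.2.** *$T_\Lambda\geq cN_\Lambda$ for every finite interval $\Lambda$.*

*Proof.* Deleting the $G_j$ with $j\equiv s\pmod m$ leaves an operator that is at least $2cN_\Lambda$. By (3.1), the average over $s$ of the deleted terms is at least $-(2b/m)N_\Lambda\geq-cN_\Lambda$. ∎

Thus $\omega_v$, the product state with factor $v$, is a ground state. Let $\mathcal F$ be its GNS space, $\mathbf v$ its cyclic vector and $T$ its Hamiltonian. Then $T\geq cN$, where $N=\sum_jn_j$. In particular, the gap $\gamma_T$ of $T$ is at least $c$.

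### 3.2 Rectangular truncations with two-sided error control

Let $\mathcal F_n$ be the space of vectors equal to $v$ outside $[1,n]$, and put
$$s_n(\lambda)=\min\{\|(T-\lambda)\chi\|:\chi\in\mathcal F_n,\ \|\chi\|=1\}.$$
This is the least singular value of an explicit $D^{n+2}\times D^n$ matrix.

**Theorem 3.3.** *Let $0\leq\lambda\leq E$, let $k=\lceil2(2E+1)/c\rceil$, and let $M\geq2$ be an integer. Then*
$${\rm dist}(\lambda,\sigma(T))\leq s_{kM}(\lambda)\leq{\rm dist}(\lambda,\sigma(T))+\frac{5bk}{\sqrt M}.$$

*Proof.* The first inequality follows from the spectral theorem. Let $\mu\in\sigma(T)$ be nearest to $\lambda$. Then $\mu\leq2E$, since $0\in\sigma(T)$. As $s_n$ is 1-Lipschitz, it suffices to prove $s_{kM}(\mu)\leq5bk/\sqrt M$.

**Step 1: cutting.** Take a unit vector $\psi$, equal to $v$ outside a finite set, with $\|(T-\mu)\psi\|\leq t$. Here $t\leq1$ can be arbitrarily small. Then $\langle\psi,N\psi\rangle\leq k/2$. For a residue $s$ modulo $M$, put
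$$G'=\sum_{j\equiv s}G_j,\qquad N'=\sum_{j\equiv s}(n_j+n_{j+1}),\qquad T'=T-G'.$$
By averaging, choose $s$ so that $\langle\psi,N'\psi\rangle\leq k/M$.

The operator $T'$ is a sum of identical Hamiltonians on disjoint segments of length $M$. Each annihilates the vacuum $v^{\otimes M}$ of its segment. Decompose $\mathcal F$ according to the set of *occupied* segments, meaning those in the orthogonal complement of their vacuum. Both $T'$ and $N'$ respect this decomposition.

**Step 2: bounding the number of segments.** Let $\Pi$ project onto the sectors with at most $k$ occupied segments. Then $\|\Pi\psi\|^2\geq1/2$, and $N'\leq2k$ on the range of $\Pi$. For a unit vector $\chi$ in this range, (3.1) and Cauchy–Schwarz give
$$|\langle\chi,G'\psi\rangle|\leq b\langle\chi,N'\chi\rangle^{1/2}\langle\psi,N'\psi\rangle^{1/2}\leq bk\sqrt{2/M}.$$
Hence $\|(T'-\mu)\Pi\psi\|\leq t+bk\sqrt{2/M}$. Define
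$$q(\chi)=\|(T'-\mu)\chi\|^2+2kb^2\langle\chi,N'\chi\rangle .$$
For small $t$, we have $q(\Pi\psi)\leq5b^2k^2/M$. Since $q$ respects the decomposition, one sector with at most $k$ occupied segments contains a unit vector $\chi$ with $q(\chi)\leq10b^2k^2/M$.

**Step 3: packing.** Permuting segments leaves $q$ unchanged, so we may assume that the occupied segments of $\chi$ are adjacent. The terms of $G'$ have disjoint supports, so (3.1) gives $G'^2\leq b^2N'^2$. Therefore $\|G'\chi\|^2\leq2kb^2\langle\chi,N'\chi\rangle$, and
$$\|(T-\mu)\chi\|^2\leq2q(\chi)\leq20b^2k^2/M.$$
A translate of $\chi$ lies in $\mathcal F_{kM}$. ∎

### 3.3 Comparison of resolvents

**Proposition 3.4.** *There is an absolute integer $C_*$ with the following property. Given a reference chain and a Hermitian two-site matrix $V$, suppose that*
$$\theta:=C_*(b/c)^8\,\|V\|/b\leq1/4.\tag{3.2}$$
*Then the interaction $K\otimes1+G+V$ has a unique ground state. Its Hamiltonian $H$ can be realised on $\mathcal F$ so that $H\mathbf v=0$ and*
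$$((1+\theta)T+1)^{-1}\leq(H+1)^{-1}\leq((1-\theta)T+1)^{-1}.\tag{3.3}$$
*In particular,*
$$\|(H+1)^{-1}-(T+1)^{-1}\|\leq\theta,\qquad(1-\theta)\gamma_T\leq\gamma\leq(1+\theta)\gamma_T.\tag{3.4}$$

*Proof.* In Steps 1–3 we rescale so that $b=1$, write $\epsilon=\|V\|$, and work on a finite interval $\Lambda$. Constants $C$ are absolute.

Let $\mathbb E_{j,a}$ be the normalised partial trace onto the sites within distance $a$ of $j$, and put
$$|A|_{j,q}=\|A\|+\sup_{a\geq0}(1+a)^q\|A-\mathbb E_{j,a}A\|.$$
Since $\mathbb E_{j,a}$ averages over unitaries outside this ball, commutator bounds give bounds on $\|A-\mathbb E_{j,a}A\|$.

**Step 1: spectral flow.** Let $T(s)=T_\Lambda+s\sum_jV_j$, with dynamics $\tau^s_t$. Fix an even real Schwartz function $w_1$ with integral $1$ and Fourier transform supported in $(-1/2,1/2)$. Put $w(t)=cw_1(ct)$. Let $W$ be the odd function with $W(t)=\int_t^\infty w$ for $t>0$. Define
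$$X_j(s)=\int w(t)\tau_t^s(V_j)\,dt,\qquad D_j(s)=\int W(t)\tau_t^s(V_j)\,dt .$$
Integration by parts gives $i[T(s),D_j]=X_j-V_j$. So the solution of $U'=i\sum_jD_jU$, $U(0)=1$, satisfies
$$\frac{d}{ds}\,U^*T(s)U=\sum_jU^*X_jU.\tag{3.5}$$

By (F4), $|\tau_t^s(V_j)|_{j,q}\leq C\epsilon(1+|t|)^q$ for $q=3,7$. Hence
$$|X_j|_{j,3}\leq C\epsilon c^{-3},\qquad|D_j|_{j,7}\leq C\epsilon c^{-8}.$$
Expand each $D_j$ in the differences $(\mathbb E_{j,a}-\mathbb E_{j,a-1})D_j$, where $\mathbb E_{j,-1}=0$. This gives an interaction satisfying the hypothesis of (F4) with $F(n)=(1+n)^{-5}$ and $M\leq C\epsilon c^{-8}\leq1$, provided $C_*$ is large.

Consequently, conjugation by $U$ or $U^*$ moves an observable $A$ supported within distance $a$ of $j$ to within $C\|A\|(1+a)^{-3}$ of one supported within distance $2a$. It follows that, for all $A$,
$$|U^*AU|_{j,3}+|UAU^*|_{j,3}\leq C|A|_{j,3}.\tag{3.6}$$

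**Step 2: a relative bound.** We claim that if $X$ is Hermitian and $X\mathbf v=0$, then
$$\pm X\leq C|X|_{j,3}\sum_{a\geq0}(1+a)^{-3}\sum_{|i-j|\leq a}n_i.\tag{3.7}$$
Let $P_a$ project onto the vacuum in the ball of radius $a$ about $j$. Then
$$\|(\mathbb E_{j,a}X)P_a\|=\|(\mathbb E_{j,a}X)\mathbf v\|\leq|X|_{j,3}(1+a)^{-3}.$$
So $X^{[a]}=(1-P_a)(\mathbb E_{j,a}X)(1-P_a)$ is within $3|X|_{j,3}(1+a)^{-3}$ of $X$.

Write $X=\sum_a(X^{[a]}-X^{[a-1]})$, with $X^{[-1]}=0$. The $a$th term is Hermitian, vanishes on the range of $P_a$, and has norm at most $C|X|_{j,3}(1+a)^{-3}$. Since $1-P_a\leq\sum_{|i-j|\leq a}n_i$, the claim follows.

**Step 3: finite volume.** Suppose that, for all parameters up to $s$, the least eigenvalue $E(s)$ of $T(s)$ is simple with gap at least $c/2$. By the Fourier support of $w$, the ground vector is an eigenvector of every $X_j$. Hence the derivative (3.5) commutes with the ground projection of $U^*T(s)U$. By first-order perturbation theory, this projection is constant, and so it equals $|\mathbf v\rangle\langle\mathbf v|$.

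Apply (3.7) to each $U^*X_jU$ minus its vacuum expectation, and sum over $j$. Using (3.6) and Lemma 3.2,
$$\pm\frac d{ds}\big(U^*T(s)U-E(s)\big)\leq C\epsilon c^{-3}N_\Lambda\leq\theta T_\Lambda .$$
Integration gives
$$(1-\theta)T_\Lambda\leq U^*T(s)U-E(s)\leq(1+\theta)T_\Lambda.\tag{3.8}$$
The gap is therefore at least $3c/4$. By continuity, (3.8) holds up to $s=1$. It is homogeneous, so we may restore the original units.

**Step 4: infinite volume.** Put $\alpha_\Lambda(A)=U(1)AU(1)^*$. For local $A$, (3.6) shows that the families $\alpha_\Lambda^{\pm1}(A)$ are norm precompact. So along some sequence $\Lambda\uparrow\mathbb Z$, the maps $\alpha_\Lambda$ and their inverses converge pointwise to an automorphism $\alpha$ and its inverse.

By (F1), $\omega=\omega_v\circ\alpha^{-1}$ is a ground state. Realise its GNS representation on $\mathcal F$ by letting $A$ act as $\alpha^{-1}(A)$. For local $A$, convergence of the finite-volume dynamics gives
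$$\langle A\mathbf v,e^{it(U^*T(1)U-E(1))}A\mathbf v\rangle\longrightarrow\omega\big(\alpha(A)^*\tau_t(\alpha(A))\big)=\langle A\mathbf v,e^{itH}A\mathbf v\rangle .$$
Thus the corresponding spectral measures converge weakly. The same holds for $T_\Lambda$ and $T$. Adding $1$ to (3.8), inverting and passing to the limit proves (3.3). The bounds (3.4) follow, the second by restricting to $\mathbf v^\perp$.

**Step 5: uniqueness.** By (F1) and the Krein–Milman theorem, it suffices to consider a pure ground state $\rho$. Replace it inside $\Lambda$ by the ground state of $T(1)$. By (F2), $\rho(T(1))-E(1)\leq Cb$. Then (3.8) and Lemma 3.2 bound $\rho(\alpha_\Lambda(N_\Lambda))$ uniformly in $\Lambda$. Hence $\rho'=\rho\circ\alpha$ satisfies $\sum_j\rho'(n_j)<\infty$.

By Cauchy–Schwarz, replacing $\rho'$ by the vacuum outside $\Lambda$ changes it in norm by at most $3(\sum_{j\notin\Lambda}\rho'(n_j))^{1/2}$. So $\rho'$ is normal on $\mathcal F$. Being pure, $\rho$ is therefore a vector state in the irreducible representation of Step 4.

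Its vector is an eigenvector of $H$, because $\rho$ is $\tau$-invariant. The ground-state inequality forces the eigenvalue to be $\min\sigma(H)=0$. Since $\gamma>0$, we obtain $\rho=\omega$. ∎

## 4 Certificates for Gapped Chains

Let $u$ be a unitary supported in $(-r+1,r-1]$, and write $u_x$ for its translates. The Hermitian observable
$$Z=u^*\mathcal Lu+h_0$$
is supported in $(-r,r]$, and $u^*Hu=H-h_0+Z$.

Group the sites into blocks of length $\ell\geq2r$. Conjugation by all the $u_{j\ell}$ is an automorphism of $\mathcal A$. It turns the chain into the block chain with interaction $H_{(0,\ell]}\otimes1+Z$.

A *certificate* consists of rational choices of $u$, a reference chain on these blocks, a Hermitian one-block matrix $S$, and a real number $\kappa$. Its *residual* is
$$V=(H_{(0,\ell]}-K)\otimes1+Z-G+S\otimes1-1\otimes S-\kappa,\tag{4.1}$$
and its *error* is the number $\theta$ defined in (3.2). The terms containing $S$ and $\kappa$ do not affect the dynamics. So a certificate with $\theta\leq1/4$ proves that $h\in\Omega_{\rm gap}$ and that (3.4) holds. This section proves the converse.

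**Theorem 4.1.** *Every $h\in\Omega_{\rm gap}$ has certificates of arbitrarily small error.*

Fix such an $h$ and normalise $\omega(h_0)=0$. Constants in $O(\cdot)$ may depend on $h$, but never on $\eta$, $r$ or the lengths of intervals.

### 4.1 Cutting the ground state

**Lemma 4.2.** *There is a unit vector $\xi=\xi_-\otimes\xi_+\in\mathcal D(H)$ with the following properties.*

*(i) The projections $p_-=|\xi_-\rangle\langle\xi_-|\otimes1$ and $p_+=1\otimes|\xi_+\rangle\langle\xi_+|$ preserve $\mathcal D(H)$ and have bounded commutators with $H$.*

*(ii) For every $\eta>0$ there is a local unitary $u$ with*
$$\|\mathcal Lu\|=O(1),\qquad\|u\xi-\Phi\|+\|Hu\xi\|\leq\eta^2 .$$

*Proof.* The group generated by $H-h_0$ preserves both half-chain algebras. Continuous one-parameter automorphism groups of $B(\mathcal H_\pm)$ are unitarily implemented [BR, Example 3.2.35]. So by (F3),
$$e^{it(H-h_0)}=e^{itH_-}\otimes e^{itH_+}$$
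for some self-adjoint $H_\pm$. Choose any unit vectors $\xi_\pm\in\mathcal D(H_\pm)$. Since $h_0$ is bounded, $\xi\in\mathcal D(H)$ and (i) holds.

Choose a Hermitian $A$, with range in ${\rm span}\{\xi,\Phi\}$, such that $e^{iA}\xi=\Phi$. The operator $B=A-i[H,A]$ is bounded and Hermitian, and
$$A=\int_0^\infty e^{-t}e^{itH}Be^{-itH}\,dt .$$
By irreducibility and Kaplansky's density theorem, there are Hermitian $B_k\in\mathcal A$ with $\|B_k\|\leq\|B\|$ and $B_k\to B$ strongly. Put
$$A_k=(1-\delta)^{-1}B_k=\int_0^\infty e^{-t}\tau_t(B_k)\,dt .$$
Then $A_k\to A$ and $\delta A_k=A_k-B_k\to i[H,A]$, strongly and with bounded norms. Local observables are a core for $\delta$, so we may make $A_k$ local and Hermitian while keeping these limits.

Let $u_{(k)}=e^{iA_k}$. Duhamel's formula shows that $[H,u_{(k)}]$ is uniformly bounded and converges strongly to $[H,e^{iA}]$. Hence $u_{(k)}\xi\to\Phi$, and
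$$Hu_{(k)}\xi=[H,u_{(k)}]\xi+u_{(k)}H\xi\longrightarrow He^{iA}\xi=0.$$
Taking $k$ large proves (ii). ∎

Fix a small $\eta$, and corresponding $u$ and $r$. Let $\varphi_\pm$ be the states given by $\xi_\pm$. Decompose $Z=Z_-+Z_++Y$, where
$$Z_-=({\rm id}\otimes\varphi_+)(Z),\qquad Z_+=(\varphi_-\otimes{\rm id})(Z)-\langle\xi,Z\xi\rangle .$$
All three terms have norm $O(1)$. The terms $Z_-$ and $Z_+$ are supported in $(-r,0]$ and $(0,r]$, and
$$({\rm id}\otimes\varphi_+)(Y)=(\varphi_-\otimes{\rm id})(Y)=0.\tag{4.2}$$
The projection $(1-p_-)(1-p_+)$ annihilates $(H-h_0)\xi$ and $Z_\pm\xi$, and it fixes $Y\xi$ by (4.2). It therefore maps $u^*Hu\xi$ to $Y\xi$. Thus $\|Y\xi\|\leq\eta^2$, and
$$\|Yu^*\Phi\|=O(\eta^2).\tag{4.3}$$

### 4.2 Hamiltonians on intervals

For $y-x\geq2r$, define
$$K_{x,y}=H_{(x,y]}+Z_+^x+Z_-^y-\kappa_{x,y},$$
where the scalar makes the least eigenvalue zero. Testing in $\omega$ shows that $\kappa_{x,y}\leq\|Z_+\|+\|Z_-\|$. Hence
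$$H_{(x,y]}\leq K_{x,y}+O(1).\tag{4.4}$$

**Lemma 4.3.** *For small $\eta$, the following hold.*

*(i) The kernel of $K_{x,y}$ is spanned by one unit vector $v_{x,y}$, with projection $P_{x,y}$, and*
$$K_{x,y}\geq\gamma(1-P_{x,y})-O(\eta).$$
*Up to a phase, $u_x^*u_y^*\Phi=\xi_-^x\otimes v_{x,y}\otimes\xi_+^y+O(\eta)$.*

*(ii) If $z-x\geq2r$ and $y-z\geq2r$, then*
$$u_z^*P_{x,y}u_z=P_{x,z}P_{z,y}+O(\eta),\qquad\|Y^zP_{x,z}P_{z,y}\|=O(\eta),\tag{4.5}$$
$$u_z^*K_{x,y}u_z=K_{x,z}+K_{z,y}+Y^z+O(\eta).\tag{4.6}$$

*Proof.* (i) By (F3) and translation invariance, $\mathcal H$ factors over the three regions $(-\infty,x]$, $(x,y]$ and $(y,\infty)$. Consider the isometry
$$\iota\psi=u_xu_y(\xi_-^x\otimes\psi\otimes\xi_+^y).$$
Its range projection is $\Pi=(u_xp_-^xu_x^*)(u_yp_+^yu_y^*)$. By Lemma 4.2, $\Pi$ preserves $\mathcal D(H)$, and
$$\|[H,\Pi]\|=O(1),\qquad\|(1-\Pi)\Phi\|\leq2\eta^2.$$
Since $\Pi$ has finite rank, its range lies in $\mathcal D(H)$.

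The operator $H-h_x-h_y-H_{(x,y]}$ commutes with all observables in $(x,y]$. Hence $\iota^*H\iota$ equals $K_{x,y}$ plus a scalar. By the min–max principle, its second eigenvalue is at least $\gamma$. Its first is $O(\eta^2)$, because
$$\langle\Pi\Phi,H\Pi\Phi\rangle=\langle(\Pi-1)\Phi,[H,\Pi]\Phi\rangle=O(\eta^2).$$
This proves the first assertion. The unit vector $\iota v_{x,y}$ has energy $O(\eta^2)$, so the gap places it within $O(\eta)$ of $\Phi$, up to a phase.

(ii) Put $\Psi=u_x^*u_z^*u_y^*\Phi$. By (i) and disjointness of supports, both $P_{x,z}P_{z,y}$ and $u_z^*P_{x,y}u_z$ fix $\Psi$ up to $O(\eta)$. Both have rank one on $(x,y]$.

In particular, $\Psi$ is within $O(\eta)$ of a product unit vector whose factor on $(x,y]$ is $a=v_{x,z}\otimes v_{z,y}$. It follows that $a'=u_z^*v_{x,y}$ equals $a+O(\eta)$, up to a phase. Also $\|Y^z\Psi\|=O(\eta^2)$ by (4.3), so $\|Y^za\|=O(\eta)$. This proves (4.5).

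By the definitions, $u_z^*K_{x,y}u_z=K_{x,z}+K_{z,y}+Y^z+\kappa'$ for a scalar $\kappa'$. The matrix element between $a'$ and $a$ gives
$$0=\langle a',Y^za\rangle+\kappa'\langle a',a\rangle.$$
Hence $\kappa'=O(\eta)$. ∎

### 4.3 Proof of Theorem 4.1

Choose rational $0<c\leq\gamma/8$ and $b\geq c$, with $b>\|Y\|+1$ for all $\eta$. Choose an integer $m\geq2b/c$. These choices precede that of $\eta$, and $\ell$ is chosen last. Put
$$K=K_{0,\ell},\qquad v=v_{0,\ell},\qquad G=QYQ,\qquad S=Z_+,\qquad\kappa=\kappa_{0,\ell},$$
where $Q=1-|v\otimes v\rangle\langle v\otimes v|$. The residual (4.1) is $Y-G$, which is $O(\eta)$ by (4.5). It remains to check the inequalities in Definition 3.1.

**Step 1: two sets of cuts.** Let $k\leq m$, $\Lambda=[1,k]$, $x_j=j\ell$ and $W=u_{x_1}\cdots u_{x_{k-1}}$. Iterating (4.6) gives
$$T_\Lambda=W^*K_{0,k\ell}W+O(\eta).$$
We claim that, for large $\ell$,
$$W^*K_{0,k\ell}W\geq\tfrac\gamma2N_\Lambda-O(\eta).\tag{4.7}$$

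Let $\psi$ be a unit vector and put $\mathcal K=\langle W\psi,K_{0,k\ell}W\psi\rangle$. Since $N_\Lambda\leq k$, we may assume $\mathcal K\leq k\gamma$. By (4.4), Lemma 2.1(ii) applies to $W\psi$. Use it with $B=uY^2u^*$ and $\epsilon=\eta^2$, noting that $\omega(B)=O(\eta^4)$ by (4.3).

If $\ell$ is large enough, independently of $\psi$, then each block $(x_{j-1},x_j]$ contains a point $z_j$, at distance at least $2r$ from $x_{j-1}$ and $x_j$, such that
$$\|Y^{z_j}u_{z_j}^*W\psi\|=O(\eta).$$
Let $W'=u_{z_1}\cdots u_{z_k}$, which commutes with $W$. Put $\chi=W'^*\psi$, $z_0=0$ and $z_{k+1}=k\ell$. Cutting at the points $z_j$ with (4.6), and then using Lemma 4.3(i), gives
$$\mathcal K\geq\gamma\sum_{j=0}^k\langle W\chi,(1-P_{z_j,z_{j+1}})W\chi\rangle-O(\eta).$$

**Step 2: comparing the cuts.** The projections $L_j=P_{x_{j-1},z_j}$ and $R_j=P_{z_j,x_j}$ have disjoint supports. Set $R_0=L_{k+1}=1$. Applying (4.5) at the points $x_j$ gives
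$$\mathcal K\geq\gamma\sum_{j=0}^k\langle\chi,(1-R_jL_{j+1})\chi\rangle-O(\eta).$$
Applying it at the points $z_j$ gives
$$\langle\psi,N_\Lambda\psi\rangle=\sum_{j=1}^k\langle\chi,(1-L_jR_j)\chi\rangle+O(\eta).$$
Since
$$1-L_jR_j\leq(1-R_{j-1}L_j)+(1-R_jL_{j+1}),$$
we obtain (4.7).

**Step 3: removing the additive error.** The operator $T_\Lambda-\frac\gamma2N_\Lambda$ is at least $-O(\eta)$, and it annihilates the vacuum. On the orthogonal complement of the vacuum, $N_\Lambda\geq1$. Hence, for small $\eta$,
$$T_\Lambda\geq(\gamma/2-O(\eta))N_\Lambda\geq3cN_\Lambda .$$
So we have a reference chain. Since $b$ and $c$ are fixed, $\theta=O(\eta)$.

Finally, approximate the data by rational data. Rational unitaries are dense, by the Cayley transform. After approximating $|v\rangle\langle v|$, compress the approximations of $K$ and $G$ so that they annihilate the new vacuum exactly. The inequalities of Definition 3.1 persist, because they held with room to spare. ∎

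## 5 Computing Gaps and Spectra

*Proof of Theorem 1.2.* Enumerate all certificates. Approximate their errors with increasing accuracy, and halt when one is confirmed to be below $1/4$. Proposition 3.4 shows that halting implies $h\in\Omega_{\rm gap}$. Theorem 4.1 gives the converse. ∎

*Proof of Theorem 1.1.* Let $\epsilon=1/n$ and $\mathcal G=\epsilon\mathbb Z\cap[0,n]$. To compute the spectrum, run two searches in parallel.

1. Use Lemma 2.2 to try to confirm that ${\rm dist}(\lambda,\sigma(H))<\epsilon$ for every $\lambda\in\mathcal G$. On success, output $\mathcal G$.
2. Search for a certificate with $\theta<\min(\epsilon,1/4)$. On success, use Theorem 3.3 to compute ${\rm dist}(\lambda,\sigma(T))$ to within $\epsilon$ for each $\lambda\in\mathcal G$. Output the points whose computed distance is at most $2\epsilon$.

In the metric of §1.6, the first output has error at most $\epsilon$. The second is within $3\epsilon$ of $\sigma(T)$, and so within $4\epsilon$ of $\sigma(H)$ by (3.4). If $\gamma=0$, the first search ends by Lemma 2.2. If $\gamma>0$, the second ends by Theorem 4.1.

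For the gap, note that $\gamma_T$ is the least point of $\sigma(T)\cap[c,\infty)$, and that $\sigma(T)$ misses $(0,c)$. So Theorem 3.3 computes $\gamma_T$ with error control, by scanning a fine grid upwards from $c$.

Again run two searches. The first tries to confirm $\gamma<\epsilon$, and outputs $0$. The second looks for a certificate with $\theta<1/4$ and $\theta\gamma_T<\epsilon$, and outputs $\gamma_T$ to within $\epsilon$. By (3.4), either output has error at most $2\epsilon$. The first search ends if $\gamma=0$. The second ends if $\gamma>0$, by Theorem 4.1 and the bound $\gamma_T\leq4\gamma/3$. ∎

*Proof of Corollary 1.3.* In case (G), the finite-volume gap inequalities pass to the limit and give $\gamma\geq1$. We show that (L) forces $\gamma=0$. It then suffices to compute $\gamma$ to within $1/3$.

Suppose that $\gamma>0$, and use the notation of §4. Let $\mathcal V$ be the spectral subspace of $H_{(0,L]}$ for $[\lambda_0,\lambda_0+\gamma/2]$. Let $\psi\in\mathcal V$ be a unit vector. Since $\lambda_0\leq\omega(H_{(0,L]})=0$, Lemma 2.1(ii) gives an $\ell_0$, independent of $L$ and $\psi$, and cuts $x\in[r,\ell_0]$ and $y\in[L-\ell_0,L-r]$ with
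$$\|Y^xu_x^*\psi\|+\|Y^yu_y^*\psi\|=O(\eta).$$
For large $L$, we have
$$u_x^*u_y^*H_{(0,L]}u_xu_y=R+K_{x,y}+Y^x+Y^y,$$
where $R$ acts outside $(x,y]$.

By Lemmas 4.2 and 4.3(i), the restrictions of $v_{x,y}$ to its first and last $r$ sites are within $O(\eta)$ of those of $\varphi_+^x$ and $\varphi_-^y$. By (4.2), the partial expectations of $Y^x$ and $Y^y$ in $v_{x,y}$ therefore have norm $O(\eta)$. A product trial vector now gives $\lambda_0\leq\min\sigma(R)+O(\eta)$.

If $P_{x,y}u_x^*u_y^*\psi=0$, then $\psi$ has energy at least $\lambda_0+\gamma-O(\eta)$. This is impossible for small fixed $\eta$. So no non-zero vector of $\mathcal V$ is annihilated by all the maps $P_{x,y}u_x^*u_y^*$. There are at most $\ell_0^2$ such maps, each of rank at most $d^{2\ell_0}$. Thus $\dim\mathcal V$ is bounded independently of $L$, which excludes (L). ∎

## 6 Computing Spectral Types

### 6.1 Proof of inclusion in Theorem 1.4

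We use [C, Theorem 5.1], in the version for inexact input described there. It computes $\sigma_{\rm sc}(H)$ in three limits from two pieces of data. The first is the matrix of $H$ in an orthonormal basis spanning a core. The second is a function $f$ with $\|(1-P_{f(n)})HP_n\|\leq1/n$, where $P_n$ projects onto the first $n$ basis vectors.

By Lemma 2.1, we can compute inner products between the vectors $A\Phi$ and $HB\Phi$, for rational local $A,B$. Linear independence can be confirmed using Gram determinants. Revisit each $A\Phi$ infinitely often, and retain it once it is confirmed to be independent of those already retained, as in [PR]. Gram–Schmidt then gives a computable orthonormal basis $(e_j)$ spanning the core.

We can also compute $\|He_j\|$, by (2.2), and hence the column tails
$$\|He_j\|^2-\sum_{i\leq k}|\langle e_i,He_j\rangle|^2.$$
These tend to zero as $k\to\infty$, so a search gives $f$. ∎

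### 6.2 Proof of exclusion in Theorem 1.4

We use the following result of Krutikov and Remling [KR], in the form quoted in [C, Theorem 3.4]. Let $J$ be minus the adjacency operator of the half-line, plus the indicator function of $\{t_1<t_2<\cdots\}$. If $t_{k+1}/t_k\to\infty$, then $[-2,2]\subset\sigma(J)$, and $J$ is purely singular continuous on $(-2,2)$.

Fix a $\Sigma_3^0$-complete set, written as
$$\mathcal S=\{i:\text{ for some }j,\ R(i,j,n)\text{ holds for infinitely many }n\},$$
with $R$ computable. From $i$ we will compute a rational $h\in\Omega_{\rm gap}$ and an integer $E$ such that
$$i\in\mathcal S\Rightarrow E\in\sigma_{\rm sc}(H),\qquad i\notin\mathcal S\Rightarrow\sigma_{\rm sc}(H)\cap(E-4,E+4)=\emptyset.\tag{6.1}$$
Suppose $\sigma_{\rm sc}$ could be computed in two limits. Then $\min\{1,{\rm dist}(E,\sigma_{\rm sc}(H))\}$ would be a double limit of computable numbers. By the limit lemma, $\mathcal S$ would be $\Delta_3^0$, a contradiction.

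**Step 1: a counter program.** A program is a finite directed graph of states. Each arrow increments a counter, decrements one, or tests a Boolean combination of the conditions "this counter is zero". Arrows leaving the same state are mutually exclusive tests.

Our program has counters $j,n,t$ and some work counters. In each round it clears the work counters, increments $n$, and evaluates $R(i,j,n)$, restoring $j$ and $n$. If $R$ holds, it multiplies $t$ by $n+1$ and passes through a *marked* state. It then starts the next round. Outside the multiplication, each instruction is followed by an increment of $t$. Using dummy states, we arrange that at most two arrows enter each state and that none enters the initial state.

A *standard run* starts with all counters except $j$ equal to zero. The multiplication takes $\Theta(nt)$ steps. By induction, the elapsed time at each mark is comparable to $t$. So if a standard run has infinitely many marks, their times satisfy $s_{k+1}/s_k\to\infty$.

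**Step 2: reversibility.** We now make arrows *entering* the same state mutually exclusive tests as well. The one-step map is then injective on all configurations.

Add counters $g,f,y$, initially $1,0,0$. Where two arrows enter a state, increment $f$ along one of them, and join them through the tests $f=0$ and $f\neq0$. Just before each original non-initial state, test $g\neq0$ and run:

> while $(g,f)\neq(0,0)$: { if $f\neq0$ then $f\leftarrow f-1$, else { $g\leftarrow g-1$; $f\leftarrow f+1$ }; $y\leftarrow y+1$ }
>
> while $y\neq0$: { $y\leftarrow y-1$; $g\leftarrow g+1$ }

The branches of the conditional rejoin through the tests $f=0$ and $f\neq0$. The first loop is entered through $y=0$ and re-entered through $y\neq0$. The second uses $g=0$ and $g\neq0$ in the same way. A completed pass sends $(g,f,0)$ to $(2g+f,0,0)$, so it strictly increases $g$.

Immediately after the marked state, we also increment and decrement every counter once.

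**Step 3: particles.** Place on $\mathbb Z$ a head carrying the program state, an origin pebble, and one pebble for each counter. The value of a counter is the displacement of its pebble from the origin pebble. Between instructions the head rests on the origin pebble, so zero tests involve only its own site.

To increment a counter, the head walks right from the origin pebble to the counter's pebble, carries it one site to the right, and walks back. Entry to the outward walk is distinguished from re-entry by testing for the origin pebble. For the return walk, we test for the counter's pebble. Decrementing is the reversed procedure. We obtain an injective partial map on all placements of the head and pebbles.

If $i\in\mathcal S$, a suitable standard run gives a half-line orbit with infinitely many marks. After $s$ steps of the original program, $2^s\leq g<2^{s+1}$. The number of particle steps taken therefore lies between $2^{s-1}$ and $C4^s$. Hence the marked times on this orbit satisfy $t_{k+1}/t_k\to\infty$.

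If $i\notin\mathcal S$, every orbit has finitely many marks. To see this, consider a mark that is followed by another. At the first mark the head is on the origin pebble, and no pebble lies to its left. Otherwise the increments after the mark would stop the head or send it to infinity. So between marks the orbit is a run of the counter program.

Since $g$ increases from mark to mark, there cannot be infinitely many marks backwards. Each round clears the work counters and preserves $j$. Infinitely many marks forwards would therefore imply $i\in\mathcal S$.

**Step 4: the Hamiltonian.** Give each site a track for the head and a track for each of the $p$ pebbles, each with an empty state. Let $N_0,\dots,N_p$ count the particles on these tracks, with $N_0$ counting heads.

Let $F$ be the translation-invariant sum of two-site operators implementing the steps, where a move requires its destination slots to be empty. Let $N_*$ count heads in the marked state. Each local term conserves particle numbers and vanishes when no head is present. Thus
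$$\pm(N_*-F-F^*)\leq C_0N_0$$
on every interval, for a computable integer $C_0$.

Put $w_a=(p+2)^{p+2}+(p+2)^a$ for $0\leq a\leq p$, and $w=\sum_aw_a$. By expansion in base $p+2$, the only solution of $\sum_aw_a\nu_a=w$ in non-negative integers is $\nu=(1,\dots,1)$. Take an integer $\mu>C_0(w+1)+4$, and define
$$H=\mu\sum_aw_aN_a+N_*-F-F^*,\qquad E=\mu w .$$
On every interval, this Hamiltonian dominates the number of non-empty sites. By Proposition 3.4 with $V=0$, the empty state is its unique ground state and is gapped.

A particle-number sector of weight $w'=\sum_aw_a\nu_a$ has spectrum within $C_0w'$ of $\mu w'$. So only the sector with one particle on each track meets $[E-4,E+4]$. On that sector, $H-E$ is a direct sum over the orbits of Step 3. Each summand is minus the adjacency operator of the orbit, plus the indicator function of its marks.

If $i\notin\mathcal S$, each summand is a finite matrix, or a free half-line or whole-line operator with a finitely supported potential. None has singular continuous spectrum. If $i\in\mathcal S$, the Krutikov–Remling theorem applies to one summand and gives $[E-2,E+2]\subset\sigma_{\rm sc}(H)$. This proves (6.1). ∎
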